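\documentclass[11pt,aps,prd,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\en}{\end{equation}}
\newcommand{\Slash}[1]{{#1}\!\!\!/}
\newcommand{\RM}[1]{\mathrm{#1}}

\begin{document}

\title{Exact induced action and instability of the Lorentz and CPT breaking vacua in a $4$D four-fermion model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the massive $4$D chiral Thirring model at leading order in $1/N$, to all orders in the axial condensate $b_\mu$, and for any regularization preserving Lorentz invariance and parity. For timelike $b_\mu$ we compute the two-point function of the composite field at all momenta, and from it the exact kinetic terms of the induced bumblebee model. The Chern-Simons coefficient, previously regarded as ambiguous, is unique: it equals $(1+m^2/b^2)^{3/2}/6\pi^2$ for $b^2<-m^2$ and vanishes otherwise. We then prove that every nonzero solution of the gap equation carries an exponentially growing mode or a ghost, at a scale which does not increase with the cutoff.
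\end{abstract}

\maketitle

\section{Introduction}

The coefficients for Lorentz and CPT violation in the standard model extension \cite{SME} are usually understood as vacuum expectation values of tensor fields. The simplest example is the bumblebee model \cite{KosSam}, where a potential fixes the norm of a vector field. Since the work of Bjorken \cite{Bjo} it has been asked whether such a field, together with its potential and kinetic term, can be generated by self-interacting fermions. The difficulties met with the vector current are discussed in \cite{Kra,Jen}.

For the axial current the question was addressed by Gomes, Mariz, Nascimento and da Silva \cite{Gom}, in the chiral Thirring model
\be\label{model}
{\cal L}_0=\bar\psi(i\Slash{\partial}-m)\psi-\frac{G}{2N}(\bar\psi\gamma_\mu\gamma_5\psi)(\bar\psi\gamma^\mu\gamma_5\psi).
\en
We have included $N$ flavors, so that their one-loop approximation is the leading order in $1/N$. Expanding in the condensate $b_\mu$ and in derivatives, they found timelike and spacelike solutions of the gap equation. For the fluctuations $A_\mu$ they obtained a bumblebee Lagrangian containing a Maxwell term, a term $(\partial\cdot A)^2$, and the Chern-Simons term \cite{CFJ}
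\be\label{CS}
{\cal L}_\RM{CS}=\frac C2\,\epsilon^{\mu\nu\rho\sigma}b_\mu A_\nu\partial_\rho A_\sigma ,
\en
with $C=1/6\pi^2$ per flavor. This value was described as regularization dependent, as happens in extended QED \cite{Jac,Per}.

The model was later studied in a thermal medium \cite{Temp}. The massless case was treated with the $b_\mu$-exact propagator in \cite{Ass}, where the quartic potential came out with the opposite sign. The mechanism has also been extended to tensor, derivative and non-polynomial interactions \cite{Ext}. In these works the vacuum is identified through the effective potential. For a vector field this does not establish stability, as is known from classical bumblebee and aether models \cite{Blu,Car}. Recent Hamiltonian analyses \cite{Zhu,Bai} show that, with a Maxwell kinetic term, the usual potential has energy unbounded from below, while certain degenerate potentials have stable timelike minima. These classical results do not decide the fate of (\ref{model}), whose induced action is nonlocal and whose kinetic terms are not of the Maxwell form.

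Here we settle the stability problem for (\ref{model}) at leading order in $1/N$, for all $m>0$, all constant $b_\mu\neq0$, and all regularizations preserving Lorentz invariance and parity. We first replace the truncated quadratic action of \cite{Gom} by expressions exact in $b_\mu$, Eqs.~(\ref{exact}) and (\ref{L2}). Next we show that $C$ has no ambiguity and compute it, Eq.~(\ref{Cfinal}). Finally we prove that none of the Lorentz-violating solutions is a stable vacuum with positive norms. The first two results correct the Lagrangian of \cite{Gom}, and the third changes its interpretation.

Section \ref{EffPot} describes the freedom in the regularization and gives the effective potential. The two-point function is computed in Section \ref{OneLoop} and the Chern-Simons term in Section \ref{SecCS}. The instability is proved in Section \ref{Stab}, and Section \ref{Conc} summarizes the results.

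\section{Effective potential}\label{EffPot}

In terms of an auxiliary field $B_\mu$, in which we absorb the charge $e$ of \cite{Gom}, the effective action per flavor is
\be
S_\RM{eff}[B]=\frac1{2G}\int d^4x\,B_\mu B^\mu-i\,\RM{Tr}\ln(i\Slash{\partial}-m-\Slash{B}\gamma_5).
\en
As in \cite{Gom}, we neglect terms suppressed by powers of the cutoff. Two regularizations of the determinant then differ by a local polynomial in $B_\mu$ of dimension at most four \cite{Col}. If Lorentz invariance and parity are preserved there are four such terms, so that
\be\label{scheme}
S_\RM{eff}[B]=\int d^4x\left[\frac{B^2}{2G_*}+\frac\lambda4(B^2)^2-\frac Z4F_{\mu\nu}F^{\mu\nu}+\frac\xi2(\partial\cdot B)^2\right]+W[B].
\en
The finite part $W$ is common to all schemes, and is fixed by requiring that it vanish for $m\to\infty$ at fixed $B_\mu$. The cutoff appears in $1/G_*$ and $Z$, whereas $\lambda$ and $\xi$ are finite numbers which characterize the scheme. We let these four constants take arbitrary real values.

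To compute $W$ we use Pauli-Villars fields, with $c_0=1$, $m_0=m$ and $\sum_jc_jm_j^{2n}=0$ for $n=0,\dots,3$. The summed integrals converge absolutely, so we may shift variables and change the order of integration. We display only the term $j=0$, and write $\doteq$ for equality up to polynomials in $m^2$ which cancel in the sum.

In the chiral basis, $\gamma^0=\tau_1$ and $\gamma_5=\tau_3$, the one-particle Hamiltonian is
\be\label{H}
H=\tau_3\,\boldsymbol\sigma\cdot\mathbf p+\tau_1m+\tau_3B^0-\boldsymbol\sigma\cdot\mathbf B .
\en
Its spectrum for constant $B_\mu=b_\mu$ is well known \cite{KosLeh}. We work in the frame where $b_\mu$ is purely timelike or purely spacelike or, if it is lightlike, has components small compared with $m$. The loop contribution to the potential is the sum of the negative eigenvalues of $H$.

For $b^\mu=(b_0,\mathbf 0)$, let $u=h|\mathbf p|$, where $h=\pm1$ is the helicity. The eigenvalues are $\pm\sqrt{(u+b_0)^2+m^2}$, and the vacuum energy is
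\be
-\frac1{2\pi^2}\int_{-\infty}^\infty du\,u^2\sqrt{(u+b_0)^2+m^2}\doteq-\frac1{2\pi^2}\int_{-\infty}^\infty dx\,(x^2+b_0^2)\sqrt{x^2+m^2}.
\en
Apart from a constant, it contributes only to $1/G_*$.

For $b^\mu=(0,0,0,\beta)$, with $\beta>0$, we use the reduction to planar fermions familiar from Weyl semimetals \cite{Bur}. The Pauli matrices $\boldsymbol\Sigma=(\tau_3\sigma_1,\tau_3\sigma_2,\sigma_3)$ commute with $\rho_3=\tau_3$ and $\rho_1=\tau_1\sigma_3$, and
\be\label{Hs}
H=\Sigma_1p_x+\Sigma_2p_y+\Sigma_3(\rho_3p_z+\rho_1m-\beta).
\en
For each $p_z$ there are two planar fermions, with masses $\mu_\pm=\pm M-\beta$, where $M=\sqrt{p_z^2+m^2}$. Each has vacuum energy $|\mu_\pm|^3/6\pi$, and
\be
|\mu_+|^3+|\mu_-|^3=2M^3+6M\beta^2+2(\beta-M)^3\,\theta(\beta-M).
\en
The first two terms again give a constant and a contribution to $1/G_*$. The complete potential is therefore
\be\label{V}
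V_\RM{eff}=-\frac{b^2}{2G_*}-\frac\lambda4(b^2)^2+\frac{\theta(-b^2-m^2)}{6\pi^2}\int_{-p_W}^{p_W}dp_z\,(\beta-M)^3,
\en
where $\beta^2=-b^2$ and $p_W=\sqrt{\beta^2-m^2}$. The last term is invisible in an expansion in $b_\mu$. It appears when the fermion gap closes and two Weyl nodes form at $p_z=\pm p_W$. For $b_\mu\neq0$ the gap equation reads
\be\label{gap}
\frac1{G_*}+\lambda b^2+\frac{\theta(-b^2-m^2)}{\pi^2}\left[\frac{p_W(\beta^2+2m^2)}{3\beta}-m^2\,\RM{arccosh}\frac\beta m\right]=0,
\en
and at a spacelike solution
\be\label{V2}
\frac{d^2V_\RM{eff}}{d\beta^2}=-2\beta^2\left[\lambda-\frac{\theta(\beta-m)}{3\pi^2}\,\frac{p_W^3}{\beta^3}\right].
\en
The gap equation of \cite{Gom} is the branch $b^2>-m^2$ with $\lambda=1/3\pi^2$. For $m\to0$ the last term of (\ref{V}) becomes $\beta^4/12\pi^2$, so the opposite sign found in \cite{Ass} corresponds to $\lambda=0$.

\section{One-loop corrections to all orders in $b_\mu$}\label{OneLoop}

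We now set $B_\mu=b_\mu+A_\mu$ and write the quadratic Lagrangian as $\frac12A_\mu^*K^{\mu\nu}A_\nu$, for waves with $k^\mu=(\omega,\mathbf k)$ and $q=|\mathbf k|$. With $L_t(s)=\ln[1+t(1-t)s/m^2]$, define
\be
J(s)=\int_0^1dt\,L_t(s),\qquad R(s)=3\int_0^1dt\,(1-2t)^2L_t(s)=\left(1+\frac{4m^2}s\right)J(s)-\frac23,
\en
and $\varphi=1-sJ'$. For $s=m^2(1-\zeta)^2/\zeta$, with $|\zeta|\le1$, one has
\be\label{zeta}
J=-2-\frac{1+\zeta}{1-\zeta}\ln\zeta,\qquad \varphi=-\frac{2\zeta\ln\zeta}{1-\zeta^2},\qquad \left(1+\frac s{4m^2}\right)\varphi=1+\frac J2 .
\en
At $b_\mu=0$ the axial loop is the QED vacuum polarization plus $(m^2/2\pi^2)g^{\mu\nu}[\RM{const}-J(-k^2)]$. In the parametrization (\ref{scheme}) we thus have
\begin{align}\label{K}
K^{\mu\nu}={}&\left[\frac1{G_*}+\lambda b^2-\frac{m^2J(-k^2)+k^2/6}{2\pi^2}\right]g^{\mu\nu}+2\lambda b^\mu b^\nu+\xi k^\mu k^\nu\nonumber\\
&-\left[Z-\frac1{2\pi^2}\int_0^1dt\,t(1-t)L_t(-k^2)\right](k^2g^{\mu\nu}-k^\mu k^\nu)+\delta K^{\mu\nu},
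\end{align}
where $\delta K^{\mu\nu}$ is the $b_\mu$-dependent contribution of $W$.

Let us compute $\delta K^{\mu\nu}$ for $b^\mu=(b_0,\mathbf 0)$. We take $\mathbf k$ along $z$ and write $\mathbf A=A_L\hat{\mathbf z}+A_+\mathbf e_++A_-\mathbf e_-$, with $\mathbf e_\pm=(\hat{\mathbf x}\pm i\hat{\mathbf y})/\sqrt2$. By rotational symmetry the kernel consists of a block $K_{00},K_{0L},K_{LL}$ acting on $(A^0,A_L)$, and of two helicity components $K_\pm$. At $\omega=i\Omega$, two vertices $V$ and $V'$ read from (\ref{H}) give
\be\label{loop}
-\int\frac{d\nu}{2\pi}\int\frac{d^3p}{(2\pi)^3}\,\RM{tr}\left[V^\dagger{\cal G}(\nu',\mathbf p')\,V'{\cal G}(\nu,\mathbf p)\right],\qquad \nu'=\nu+\Omega,\quad\mathbf p'=\mathbf p+\mathbf k,
\en
where
\be
{\cal G}=(i\nu-H)^{-1}=-\sum_h{\cal P}_h\,\frac{i\nu+\tau_3x+\tau_1m}{d},\qquad x=u+b_0,\qquad d=\nu^2+x^2+m^2,
\en
and ${\cal P}_h=(1+\boldsymbol\sigma\cdot\mathbf p/u)/2$. The traces over $\sigma$ and $\tau$ factorize, as was also exploited in \cite{Bui}.

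Introduce $v=(u+u')/2$ and $w=u'-u$. The triangle inequalities for $|u|$, $|u'|$ and $q$ read $|w|<q<2|v|$ if $uu'>0$, and $2|v|<q<|w|$ if $uu'<0$. The integral is therefore a difference of integrals over two strips,
\be\label{strips}
\sum_{h,h'}\int\frac{d^3p}{(2\pi)^3}=\frac1{4\pi^2q}\int dv\,dw\,\big[\theta(q-|w|)-\theta(q-2|v|)\big]\,uu' .
\en
Since $q\sigma_3=\boldsymbol\sigma\cdot\mathbf p'-\boldsymbol\sigma\cdot\mathbf p$ and $p_z=vw/q-q/2$, the spin factors are
\begin{gather}
uu'\,\RM{tr}({\cal P}'{\cal P})=v^2-\frac{q^2}4,\qquad {\cal P}'\sigma_3{\cal P}=\frac wq\,{\cal P}'{\cal P},\nonumber\\
uu'\,\RM{tr}\big[(\boldsymbol\sigma\cdot\mathbf e_\pm)^\dagger{\cal P}'(\boldsymbol\sigma\cdot\mathbf e_\pm){\cal P}\big]=\frac12(u'\pm p_z')(u\mp p_z)=\frac12\left(1-\frac{w^2}{q^2}\right)\left(v\pm\frac q2\right)^2 .
\end{gather}
The remaining traces, with two, zero or one vertices $\tau_3$, give respectively
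\be
T_3,\,T_0=2\int\frac{d\nu}{2\pi}\,\frac{\nu\nu'-xx'\pm m^2}{dd'},\qquad T_\times=-2i\int\frac{d\nu}{2\pi}\,\frac{\nu'x+\nu x'}{dd'} .
\en
Including the factor $uu'$, the integrands of $K_{00}$, $K_{0L}$, $K_{LL}$ and of $K_\pm$ are
\be\label{integrands}
\left(v^2-\frac{q^2}4\right)\left\{T_3,\;-\frac wqT_\times,\;\frac{w^2}{q^2}T_0\right\},\qquad \frac12\left(1-\frac{w^2}{q^2}\right)\left(v\pm\frac q2\right)^2T_0 .
\en

On each strip, the unbounded variable combines with $\nu$ into a two-dimensional Euclidean loop, with $d=(\ell-P/2)^2+m^2$ and $d'=(\ell+P/2)^2+m^2$. Writing $s=P^2$ and $\langle f\rangle=4\pi\int d^2\ell\,f/(2\pi)^2$, we have
\be\label{2d}
\left\langle\frac1d\right\rangle\doteq-\ln m^2,\quad
\left\langle\frac1{dd'}\right\rangle=\frac\varphi{m^2},\quad
\left\langle\frac{\ell_i\ell_j}{dd'}\right\rangle\doteq-\frac{\delta_{ij}}2\ln m^2-\left(\delta_{ij}-\frac{P_iP_j}s\right)\left(1+\frac J2\right).
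\en
The last formula follows by taking its trace and by contracting it with $P_i$, using $2\ell\cdot P=d'-d$. Let also $y=v+b_0=(x+x')/2$.

On the strip $|w|<q$ we take $\ell=(\nu+\Omega/2,y)$ and $P=(\Omega,w)$. Then $\nu\nu'-xx'=\ell_1^2-\ell_2^2-(P_1^2-P_2^2)/4$ and $\nu'x+\nu x'=2\ell_1\ell_2-P_1P_2/2$, and (\ref{2d}) gives
\be\label{first}
\int dy\,\{T_3,\,T_\times,\,T_0\}\doteq2J'(w^2-\omega^2)\,\{\omega^2,\,\omega w,\,w^2\}.
\en
Here $b_0$ occurs only through $v=y-b_0$ in the polynomial weights of (\ref{integrands}). The terms linear in $y$ vanish under $\ell\to-\ell$, and those quadratic in $y$ do not depend on $b_0$. The $b_0$-dependent part is thus obtained by replacing $v^2-q^2/4$ by $b_0^2$, and $(v\pm q/2)^2$ by $b_0^2\mp b_0q$.

On the strip $2|v|<q$ we take $\ell=(\nu+\Omega/2,w/2)$ and $P=(\Omega,2y)$. Now $2(\nu\nu'-xx'+m^2)=d+d'-s$ and $\nu'x+\nu x'=P_2\ell_1-P_1\ell_2$. We use (\ref{2d}) together with $\langle\ell_2^2/d\rangle\doteq(m^2/2-P_2^2/4)\ln m^2$. Up to terms independent of $y$, which cancel when the value at $b_0=0$ is subtracted,
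\be\label{second}
\int dw\,\{T_3,\,wT_\times,\,T_0,\,w^2T_0\}\doteq-2\,\{J+2sJ',\,\omega J,\,J,\,\omega^2R\},\qquad s=4y^2-\omega^2 .
\en

Collecting the two strips, we arrive at
\begin{align}\label{exact}
\delta K_{00}&=\frac1{2\pi^2q}\left[b_0^2\omega^2\!\int\! dw\,J'-\int\! dv\left(\frac{q^2}4-v^2\right)\Delta(J+2sJ')\right],\nonumber\\
\delta K_{0L}&=-\frac\omega{2\pi^2q^2}\left[b_0^2\!\int\! dw\,w^2J'-\int\! dv\left(\frac{q^2}4-v^2\right)\Delta J\right],\nonumber\\
\delta K_{LL}&=\frac1{2\pi^2q^3}\left[b_0^2\!\int\! dw\,w^4J'-\omega^2\!\int\! dv\left(\frac{q^2}4-v^2\right)\Delta R\right],\\
\delta K_\pm&=\frac1{4\pi^2q^3}\left[(b_0^2\mp b_0q)\!\int\! dw\,(q^2-w^2)w^2J'+\int\! dv\left(v\pm\frac q2\right)^2(q^2\Delta J-\omega^2\Delta R)\right].\nonumber
\end{align}
The first integrals run over $|w|<q$, with $J'=J'(w^2-\omega^2)$. The second run over $|v|<q/2$, with
\be
\Delta f=f\big(4(v+b_0)^2-\omega^2\big)-f\big(4v^2-\omega^2\big).
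\en
All these terms vanish for $m\to\infty$, so the regulator fields decouple and (\ref{exact}) is indeed the contribution of $W$. It is exact in $b_0$, $\omega$ and $q$, and analytic for $\RM{Im}\,\omega>0$.

Let us now expand to second order in $k_\mu$ at a solution of (\ref{gap}). We put $a=b\cdot A$ and denote by $\perp$ the projection orthogonal to $b_\mu$. The quadratic Lagrangian is
\begin{align}\label{L2}
{\cal L}_2={}&\lambda a^2-\frac{Z_B}4F_{\perp\mu\nu}F_\perp^{\mu\nu}-\frac{Z_E}{2b^2}(b\cdot\partial A_\perp)^2+\frac{\xi_L}2(\partial\cdot A_\perp)^2\nonumber\\
&+\frac{\xi_0}{2(b^2)^2}(b\cdot\partial a)^2-\frac{Z_0}{2b^2}(\partial_\perp a)^2+\frac Y{b^2}(b\cdot\partial a)(\partial\cdot A_\perp),
\end{align}
where, with all functions evaluated at $s=4b^2$,
\begin{align}\label{coef}
Z_E&=Z-\frac R{12\pi^2},& Z_B&=Z-\frac J{12\pi^2}-\frac{b^2}{90\pi^2m^2},& Z_0&=Z-\frac{J+2sJ'}{12\pi^2},\nonumber\\
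\xi_L&=\xi+\frac{b^2}{30\pi^2m^2},& Y&=Z+\xi-\frac J{12\pi^2}+\frac{b^2}{18\pi^2m^2},& \xi_0&=\xi+\frac{b^2}{6\pi^2m^2}.
\end{align}
As long as the fermions are gapped, $K^{\mu\nu}$ is covariant and analytic in $b_\mu$ and in small $k_\mu$. Hence (\ref{L2}) and (\ref{coef}) also hold for $-m^2<b^2<0$. The Maxwell and $(\partial\cdot A)^2$ terms considered in \cite{Gom} are the limit $b^2/m^2\to0$ of these six structures.

For homogeneous timelike fluctuations, (\ref{K}) and (\ref{exact}) give, with $z=\omega^2$,
\begin{gather}\label{F}
K_{00}(\omega,\mathbf 0)=\frac1{G_*}+3\lambda b^2-\eta z+{\cal H}(z),\qquad \eta=\frac1{12\pi^2}-\xi,\\
{\cal H}(z)=-\frac{m^2}{2\pi^2}J(-z)+\frac{b^2}{\pi^2}\,zJ'(-z).\nonumber
\end{gather}
When $m\to0$ we have ${\cal H}\to-b^2/\pi^2$. If the regularization respects the conservation of the axial charge in this limit, (\ref{F}) must reduce to a constant independent of $\omega$ and $b_0$. This selects
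\be\label{chiral}
\lambda=\frac1{3\pi^2},\qquad\xi=\frac1{12\pi^2},
\en
which we call the chiral scheme. It also provides a check of (\ref{exact}). For $m\to0$ we have $J'\to1/s$, while $\Delta J$, $\Delta R$ and $\Delta(J+2sJ')$ all tend to $\Delta\ln s$. With (\ref{chiral}) one then finds $K^{\mu\nu}k_\nu=k^\mu/G_*$ for all $\omega$ and $q$, which is the full Ward identity.

The prescription of \cite{Gom}, with an anticommuting $\gamma_5$, leads to (\ref{chiral}). Its value of $\lambda$ was noted above. Its loop at $b_\mu=0$ lacks the subtraction $k^2/6$ made in (\ref{K}), and this amounts to $\xi=1/12\pi^2$. The Lagrangian printed in \cite{Gom} has the opposite sign of $\xi$. Our conclusions will cover both signs.

\section{The induced Chern-Simons term}\label{SecCS}

The coefficient $C$ in (\ref{CS}), where $\epsilon^{0123}=1$, is defined by the term of $K^{\mu\nu}$ linear in $k_\mu$. None of the four constants in (\ref{scheme}) contributes to it, so it is the same in all schemes. The difference from extended QED is that here $b_\mu$ and $A_\mu$ are parts of a single field. A counterterm able to change $C$ would have to be $\epsilon^{\mu\nu\rho\sigma}B_\mu B_\nu\partial_\rho B_\sigma$, which is identically zero.

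For timelike $b_\mu$, the term (\ref{CS}) would contribute $\pm Cb_0q$ to $K_\pm$. However, the expansion of $K_+-K_-$ in (\ref{exact}) starts at third order in $k_\mu$. Thus $C=0$ for all $b^2>0$ and, by analyticity, for all $b^2>-m^2$. At first order in $b_\mu$ and arbitrary momentum, the parity-odd part has the form (\ref{CS}) with a form factor $C(s)$, $s=-k^2$. Taking $q\to0$ in (\ref{exact}) we get
\be\label{form}
C(s)=\frac{sR'(s)}{6\pi^2}\simeq\begin{cases}s/(60\pi^2m^2),&|s|\ll m^2,\\ 1/6\pi^2,&|s|\gg m^2.\end{cases}
\en
Taking $\omega=0$ instead gives $C(q^2)=\int dw\,w^4J'(w^2)/4\pi^2q^3$. This has the same power series, as Lorentz invariance demands. The value $1/6\pi^2$, quoted in \cite{Gom} for momenta small compared with $m$, therefore belongs to the opposite regime.

It remains to consider $b^2\le-m^2$. For $b^\mu=(0,0,0,\beta)$, Eq.~(\ref{CS}) gives $K^{12}=-C\beta\Omega$ at $\mathbf k=0$. In the notation of (\ref{Hs}), the vertices of $A^1$ and $A^2$ are $-\rho_3\Sigma_1$ and $-\rho_3\Sigma_2$. The squared matrix element of $\rho_3$ is $p_z^2/M^2$ between equal planar fermions and $m^2/M^2$ between different ones. For planar masses $\mu$ and $\mu'$, the trace over $\Sigma$ in (\ref{loop}) has the antisymmetric numerator $2(\nu'\mu-\nu\mu')$. Its integral over $\nu$, $p_x$, $p_y$ is $\Omega\chi(\mu,\mu')$ to first order in $\Omega$, where
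\be
\chi=\frac1{4\pi}\int_0^1dt\,\frac{t\mu+(1-t)\mu'}{\sqrt{t\mu^2+(1-t)\mu'^2}}=\frac{\mu(|\mu|+2|\mu'|)+\mu'(|\mu'|+2|\mu|)}{6\pi(|\mu|+|\mu'|)^2}.
\en
Differentiating once under the integral is allowed, since the resulting singularity at the nodes is integrable. The weighted sum over the four pairs of masses equals $-\beta m^2/3\pi M^3$ for $M>\beta$, and $-1/2\pi+m^2/6\pi\beta^2$ for $M<\beta$. Integrating with $dp_z/2\pi$, we obtain
\be
-C\beta\doteq-\frac\beta{3\pi^2}-\theta(\beta-m)\,\frac{p_W^3}{6\pi^2\beta^2}.
\en
The first term does not depend on the mass and is cancelled by the regulators. Consequently, for every $b_\mu$,
\be\label{Cfinal}
C=\frac{\theta(-b^2-m^2)}{6\pi^2}\left(1+\frac{m^2}{b^2}\right)^{3/2}.
\en
The Chern-Simons term is generated only when the condensate is spacelike and large enough to produce Weyl nodes. For $m\to0$ we recover the value of \cite{Ass}. Notice that $C\beta$ is one third of the anomalous Hall conductivity $p_W/2\pi^2$ \cite{Bur}, multiplied by $(p_W/\beta)^2$. A factor one third corrected by a screening of the axial field, with complete screening in the trivial phase, was found earlier in a holographic model by Copetti, Fern\'andez-Pend\'as and Landsteiner \cite{Cop}.

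\section{Instability of the Lorentz-violating vacua}\label{Stab}

The retarded propagator of $A_\mu$ is $D/N$, with $D=-K^{-1}$. Up to a contact term and a positive factor, it is also the retarded correlator of the axial current. In the ground state of a theory with positive norms, $\omega D$ has a subtracted dispersion relation in $\omega$ whose spectral measure is a positive semidefinite matrix. This implies the following condition.

\medskip\noindent
(S) For real $\mathbf k$, $D$ is analytic in $\RM{Im}\,\omega>0$. At each real $\omega_0$, the limit
\be
{\cal W}=\lim_{\varepsilon\to0^+}\,(-i\varepsilon)\,\omega D(\omega,\mathbf k)\big|_{\omega=\omega_0+i\varepsilon}
\en
exists and is positive semidefinite.
\medskip

\noindent
Indeed, ${\cal W}$ is the weight of the spectral measure at the point $\omega_0$. A pole in the upper half plane is an exponentially growing mode. We call a failure of the second requirement a ghost, which includes negative residues and multiple poles.

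A violation of (S) at the cutoff, such as the Landau pole, is harmless in an effective theory, so the scale of the violation matters. For instance, if $b_\mu=0$ and $|G_*|$ is small enough, (\ref{K}) has a bounded inverse in any prescribed range of momenta, and (S) holds there. For the broken solutions we shall prove the following.

\medskip\noindent
{\it Let $m>0$, let $1/G_*$, $Z$, $\lambda$ and $\xi$ be arbitrary, and let $b_\mu\neq0$ solve (\ref{gap}). If $b^2\le0$, or if $b^2>0$ and $\xi_L>0$, then (S) fails in every neighborhood of $k_\mu=0$. If $b^2>0$ and $\xi_L\le0$, it fails at $\mathbf k=0$, at a frequency obeying}
\be\label{bound}
|\omega|^2\le m^2\max\{100,\;120\pi^2|\lambda|\}.
\en
In particular, for the values of $\lambda$ of \cite{Gom} and \cite{Ass} the violation always occurs at $|\omega|\le10\,m$.

\medskip
{\it Timelike $b_\mu$ with $\xi_L>0$.} Suppose that (S) holds near $k_\mu=0$. At $\mathbf k=0$ the spatial components have the kernel $Z_E\omega^2+O(\omega^4)$, so (S) at $\omega_0=0$ requires $Z_E>0$. For $\omega=\alpha q$, the $(A^0,A_L)$ block is
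\be
\begin{pmatrix}2\lambda b^2&0\\0&0\end{pmatrix}+q^2{\cal K}(\alpha)+O(q^4),\qquad
{\cal K}(\alpha)=\begin{pmatrix}\xi_0\alpha^2+Z_0&-Y\alpha\\-Y\alpha&Z_E\alpha^2+\xi_L\end{pmatrix}.
\en
If $\lambda\neq0$, its determinant is $2\lambda b^2q^2(Z_E\alpha^2+\xi_L)+O(q^4)$. This is real for imaginary $\alpha$ and changes sign there. For all small $q$ there is thus a growing mode,
\be\label{grad}
\omega\simeq iq\sqrt{\xi_L/Z_E}.
\en

If $\lambda=0$, then $q\omega D$ tends to $-\alpha{\cal K}^{-1}$ as $q\to0$, uniformly on a large circle in the $\alpha$ plane. The limit is rational and vanishes at infinity, because $Z_E>0$ and $\xi_0>\xi_L>0$. Inside the circle $q\omega D$ has at most four poles, and by (S) its principal parts add up to $\sum_j{\cal W}_j/(\alpha_j-\alpha)$, with $\alpha_j$ real and ${\cal W}_j\ge0$. By Cauchy's formula $\sum_j{\cal W}_j$ remains bounded and these sums converge to $-\alpha{\cal K}^{-1}$, which therefore has the same form. Its imaginary part is then nonnegative for $\RM{Im}\,\alpha>0$, and so is that of minus its inverse, ${\cal K}/\alpha$. But the diagonal element $Z_E\alpha+\xi_L/\alpha$ has a negative imaginary part for small positive $\alpha/i$. This is a contradiction.

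\medskip
{\it Timelike $b_\mu$ with $\xi_L\le0$.} By (\ref{coef}), the constant $\eta$ in (\ref{F}) now satisfies
\be\label{eta}
\eta\ge\frac1{12\pi^2}+\frac{b^2}{30\pi^2m^2}.
\en
At $\mathbf k=0$ the component $A^0$ decouples, and the gap equation gives $D^{00}=-1/F(\omega^2)$, where
\be
F(z)=2\lambda b^2-\eta z+{\cal H}(z)=\eta\,[f(z)-z],\qquad f(z)=\frac{2\lambda b^2+{\cal H}(z)}\eta .
\en
The integral representation of $J$ shows that $-J(-z)$ and $zJ'(-z)$ have positive imaginary parts for $\RM{Im}\,z>0$. Hence $f$ maps the upper half plane holomorphically into itself. By the Denjoy-Wolff theorem \cite{Sha}, such a map either has a fixed point in the half plane, or has a boundary point $z_*\in\mathbb R\cup\{\infty\}$ which is fixed in the sense of nontangential limits and has angular derivative at most one. For $z_*=\infty$ this means $\lim_{y\to\infty}f(iy)/iy\ge1$.

Infinity is excluded because ${\cal H}$ grows only logarithmically. The points $z>4m^2$ are excluded because $\RM{Im}\,{\cal H}(z+i0)>0$ there, and $z=4m^2$ because $J'$ diverges. Thus $F$ has either a nonreal zero, or a real zero $z_*<4m^2$ with $F'(z_*)\le0$. A nonreal or negative zero gives a pole of $D^{00}$ with $\RM{Im}\,\omega>0$. A zero with $z_*\ge0$ gives ${\cal W}<0$ if $F'(z_*)<0$, and a divergent ${\cal W}$ if $F'(z_*)=0$. In every case (S) fails.

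To locate the zero, suppose that $|z|\ge100\,m^2$. In (\ref{zeta}), with $s=-z$, we then have $(1+|\zeta|)^2/|\zeta|\ge100$, and so $|\zeta|<0.0103$. Putting $l=(\ln^2|\zeta|+\pi^2)^{1/2}$, we find
\be
\frac{m^2|J|}{|z|}\le\frac{|\zeta|}{(1-|\zeta|)^2}\left(2+\frac{1+|\zeta|}{1-|\zeta|}\,l\right)<\frac1{12},\qquad|\varphi|\le\frac{2|\zeta|\,l}{1-|\zeta|^2}<0.12 .
\en
Here we used that both majorants increase with $|\zeta|$, and that $l<5.56$ at $|\zeta|=0.0103$. Since $zJ'(-z)=\varphi-1$, Eq.~(\ref{eta}) gives
\be
|{\cal H}(z)|\le\frac{|z|}{24\pi^2}+\frac{1.12\,b^2}{\pi^2}\le\frac{\eta|z|}2 .
\en
A zero in this region must therefore satisfy $|z|\le4|\lambda|b^2/\eta\le120\pi^2|\lambda|m^2$. This proves (\ref{bound}).

\medskip
{\it Spacelike $b_\mu$.} The three Goldstone fields form a vector of the noncompact unbroken group $SO(1,2)$. The resulting indefinite signs are familiar from classical models \cite{Car}. The argument below uses no derivative expansion, and so applies also when the fermions are gapless.

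Take $b^\mu=(0,0,0,\beta)$ and $k_z=0$. The reflection $z\to-z$ decouples $A^3$ from $A^r$, $r=0,1,2$. Covariance under $SO(1,2)$ then gives
\be
D^{rr'}=-f_T\,g^{rr'}+(f_T+f_L)\frac{k^rk^{r'}}{k^2}+f_O\,\epsilon^{rr'r''}k_{r''},
\en
where the $f$'s depend on $k^2$, and $f_L(\omega^2)=-1/K^{00}(\omega,\mathbf 0)$.

The vertex of $A^0$ is $\rho_3$. At $\mathbf k=0$, its part diagonal in the two planar fermions commutes with (\ref{Hs}) and causes no transitions. The off-diagonal part creates pairs with energy at least $|\mu_+|+|\mu_-|\ge2m$. Thus $K^{00}(\omega,\mathbf 0)$ is a real analytic function of $\omega^2$ near the origin, for every $\beta$. Its value at the origin is $-2\,dV_\RM{eff}/db^2$, which vanishes by the gap equation. It follows that $k^2f_L$ tends to a nonzero real number, or to infinity, as $k^2\to0$.

Now let $\mathbf k=(q,0,0)$, with any $q>0$, and assume (S) at $\omega_0=q$. Then $k^2D^{rr'}\to-2{\cal W}^{rr'}$. Since $k^2D^{01}=\omega q(f_T+f_L)$, the sum $f_T+f_L$ remains bounded. The block $r,r'\in\{0,1\}$ does not contain $f_O$, and its determinant is $f_Tf_L$. For this block we obtain
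\be
4\det{\cal W}=\lim\,(k^2)^2f_Tf_L=-\lim\,(k^2f_L)^2 ,
\en
which is negative or infinite. This contradicts (S), however small $q$ is.

\medskip
{\it Lightlike $b_\mu$.} Here $1/G_*=0$, and $K^{\mu\nu}$ is analytic near $k_\mu=0$. Its part without the Levi-Civita tensor is
\be
Q_1g^{\mu\nu}+Q_2k^\mu k^\nu+Q_3(k^\mu b^\nu+b^\mu k^\nu)+Q_4b^\mu b^\nu,
\en
where the $Q_i$ are power series in $k^2$ and $b\cdot k$, with constant terms $0$, $Z+\xi$, $0$ and $2\lambda$. Take $\mathbf k$ parallel to $\mathbf b$, with $b_0>0$. Both invariants are then multiples of $\omega-q$, and the plane spanned by the time axis and $\mathbf b$ decouples from the transverse directions. In this plane we use the basis $b^\mu$, $n^\mu$, with $n^2=0$ and $n\cdot b=1$. We have
\be
bKb=Q_2(b\cdot k)^2,\qquad nKb=O(\omega-q),\qquad nKn\big|_{\omega=q}=2\lambda+(Z+\xi)(n\cdot k)^2 .
\en
The determinant is $O((\omega-q)^2)$. Unless $\lambda=Z+\xi=0$, the element $nKn/\det$ of the inverse has at least a double pole at $\omega=q$, for all small $q>0$.

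In the remaining case $K(\omega,\mathbf 0)=\omega^2{\cal N}+O(\omega^3)$, and (S) at $\omega_0=0$ requires the matrix ${\cal N}$ to be positive definite. This is impossible, because $b{\cal N}b=(Z+\xi)b_0^2=0$. The proof is complete.

\medskip
In the chiral scheme (\ref{chiral}) the growth rates can be given explicitly. For timelike $b_\mu$, besides (\ref{grad}), there is a homogeneous mode growing as $e^{\Gamma t}$. By (\ref{F}), its rate solves
\be\label{rate}
\frac{m^2}2J(\Gamma^2)+b^2\,\Gamma^2J'(\Gamma^2)=\frac23\,b^2 .
\en
The left-hand side increases from zero to infinity, so the solution exists and is unique. It does not depend on $Z$. Both $J(s)$ and $sJ'(s)$ are at most $s/6m^2$, and $\varphi(16m^2)=\RM{arcsinh}(2)/2\sqrt5<1/3$. Therefore
\be
\frac{8b^2m^2}{m^2+2b^2}\le\Gamma^2<16\,m^2,
\en
and $\Gamma^2\simeq8b^2$ for a small condensate. With the sign of $\xi$ printed in \cite{Gom}, this mode becomes a ghost with $\omega^2\simeq8b^2$.

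For $0<\beta<m$ and $Z>0$, Eq.~(\ref{coef}) gives $\xi_L>0$ and $Z_E>0$. By (\ref{L2}), a wave of $A^0$ with $\mathbf k$ along $\mathbf b$ then grows with $\Gamma\simeq q\sqrt{Z_E/\xi_L}$. Moreover, (\ref{V2}) shows that every spacelike solution, with any $\beta$, is a maximum of the potential in the radial direction. The kernel $K^{33}(i\Gamma,\mathbf 0)$ is thus positive at $\Gamma=0$, and it depends on $Z$ only through $-Z\Gamma^2$. For $Z$ large enough it vanishes at some $\Gamma<m$, so the radial mode grows as well.

\section{Conclusions}\label{Conc}

We have obtained the induced bumblebee action of the massive chiral Thirring model, at quadratic order in the fluctuations, without expanding in the condensate. The kernel is given at all momenta for timelike $b_\mu$, and to second order in derivatives for spacelike $b_\mu$ with gapped fermions. The Chern-Simons coefficient is independent of the regularization and is nonzero only for $b^2<-m^2$.

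The Lorentz-violating solutions of the gap equation exist, but none is a stable vacuum with positive norms. In the timelike case, a choice of regularization which removes the gradient instability (\ref{grad}) necessarily leaves a growing mode or a ghost in the radial direction, below the bound (\ref{bound}). This bound reaches the cutoff $\Lambda$ only if one supplies by hand a quartic coupling with $120\pi^2|\lambda|\gtrsim\Lambda^2/m^2$.

These results concern constant axial condensates at leading order in $1/N$, for $m>0$ and at zero temperature and density. They do not address inhomogeneous phases or the modified interactions of \cite{Ext}, to which the same test could be applied.

\end{document}
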